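# Stein couplings and Berry–Esseen bounds without boundedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a normal approximation theorem for Stein couplings that gives one bound for both the Kolmogorov and the Wasserstein metric, with no boundedness, fourth moments or induction. Up to a constant, it extends the truncation theorem of Chen and Röllin. It contains a new error term, and we show that this term cannot be omitted. For locally dependent summands with symmetric neighbourhoods, we deduce the mixed third moment bound of Barbour, Karoński and Ruciński in the Kolmogorov metric, in truncated form and without its product term. For functionals of independent random variables, we obtain a second order Poincaré inequality under third moments.

## 1. Introduction

The method of Stein (1972) has been implemented through local dependence, exchangeable pairs, size biasing and many other devices. Chen and Röllin (2010), cited below as [CR], traced these back to one structure. They call a square integrable triple $(W,W',G)$ a *Stein coupling* if $E\{Gf(W')-Gf(W)\}=E\{Wf(W)\}$ for all suitable $f$. With $D=W'-W$ and $\operatorname{Var}W=1$, their Corollary 2.2 gives, under finite fourth moments,
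$$d_W(\mathcal L(W),N(0,1))\le 0.8\sqrt{\operatorname{Var}E^W(GD)}+E|GD^2|.\tag{1.1}$$
Their Corollaries 2.3 and 2.4 need only third moments if an auxiliary variable $W''$ independent of $GD$ is available.

For the Kolmogorov metric, each of the three theorems in [CR] asks for more. Theorem 2.5 truncates $G$ and $D$ at fixed levels, which usually costs at least logarithmic factors when they are unbounded. Theorem 2.8, extended by Chen, Röllin and Xia (2021), involves square roots of truncated fourth moments, and does not return the Lyapunov ratio even for independent summands. Theorem 2.9 leaves conditional concentration functions to be estimated, typically by an induction adapted to the model; see also Chen, Goldstein and Röllin (2020). Shao and Zhang (2019) dispense with boundedness for exchangeable pairs, by a symmetry that general couplings lack.

The gap between the metrics is visible under local dependence. For a standardised sum with neighbourhoods $A_i$ and $A_{ij}$ (see Section 4.1), Barbour, Karoński and Ruciński (1989) bound the Wasserstein distance by a multiple of
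$$\sum_i\sum_{j\in A_i}\sum_{k\in A_{ij}}\bigl(E|X_iX_jX_k|+E|X_iX_j|\,E|X_k|\bigr).\tag{1.2}$$
The Kolmogorov bounds of Chen and Shao (2004), Eichelsbacher and Rednoß (2023) and Cai, Shao and Zhang (2026) involve larger neighbourhoods or higher moments. Recently Janisch (2026) settled conjectures of Raič (2003) and Janisch and Lehéricy (2024). For a dependency graph of maximal degree $q-1$, he bounds the Kolmogorov distance by a multiple of
$$q\sum_iE\{X_i^2\min(1,q|X_i|)\}.\tag{1.3}$$
This is optimal in terms of $q$, but it can diverge while (1.2) tends to zero.

We give a bound for arbitrary Stein couplings (Theorem 2.1). For symmetric neighbourhoods it yields a Kolmogorov bound that is, up to a constant, at most (1.2) and at most (1.3) (Theorem 4.1 and Corollary 4.2). One might hope that the Wasserstein bounds of [CR] hold unchanged for the Kolmogorov metric. Proposition 2.4 shows that they do not.

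### 1.1 An outline of the approach

The standard couplings perturb a configuration $X$ of which $W$ is a function, and the defining identity holds for all functions of that configuration.

**Definition 1.1.** Let $X,X'$ be random elements of a measurable space $\mathcal X$, and let $w:\mathcal X\to\mathbb R$ be measurable. Let $W=w(X)$, $W'=w(X')$ and $G$ be square integrable. We call $(X,X',G)$ a *Stein coupling for $w$* if
$$E\{GF(X')-GF(X)\}=E\{WF(X)\}\tag{1.4}$$
for all bounded measurable $F$.

Taking $X=W$ and $X'=W'$ gives the definition of [CR], so no generality is lost. A vector version appears in Fang and Röllin (2015). Truncating $F=w$ shows that $E(GD)=EW^2$, and $F=1$ gives $EW=0$.

We apply (1.4) to a test function that depends on $X$. It is built from the solution of a Stein equation with random variance. A correction term, defined through a renewal equation, cancels the Taylor remainder pointwise. Hence no probability that $W$ lies in a short interval has to be estimated. The price is that the test function changes when $X$ is replaced by $X'$.

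Random test functions occur in the concentration inequalities of Chen and Shao (2007). Perturbing a second time is the idea behind the second order Poincaré inequalities of Chatterjee (2009).

Section 2 states the main results, Section 3 lists couplings, and Section 4 gives applications. The main theorem is proved in Section 5.

### 1.2 Notation

Write $d_K(W)$ and $d_W(W)$ for the Kolmogorov and Wasserstein distances from $\mathcal L(W)$ to $N(0,1)$, and $d(W)$ for their maximum. The letter $C$ denotes absolute constants, which we do not optimise. The variable $Z$ is standard normal with distribution function $\Phi$, and
$$\rho(z)=|z|\wedge z^2 .$$
The norms $\|\cdot\|_1$ and $\|\cdot\|_\infty$ refer to Lebesgue measure, while $\|\cdot\|_3$ and $\|\cdot\|_{3/2}$ refer to $P$.

## 2. Main results

Throughout, $(X,X',G)$ is a Stein coupling for $w$ with $\operatorname{Var}W=1$. Using a regular conditional distribution of $(G,D)$, fix versions of
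$$T(x)=E(GD\mid X=x),\qquad H(x,s)=E\bigl(|G|(|D|-s)_+\bigm| X=x\bigr),\quad s>0.$$
Let $v:\mathcal X\to\mathbb R$ and $m:\mathcal X\times(0,\infty)\to[0,\infty)$ be any measurable functions such that $m(x)=m(x,\cdot)$ is integrable for each $x$. One should think of $v$ as an approximation to $T$ and of $m$ as an envelope for $H$. Define
$$
\begin{aligned}
e_1&=E|T(X)-v(X)|, & e_2&=E\rho(v(X)-1),\\
e_3&=E\|m(X)\|_1, & e_4&=E\|(H(X)-m(X))_+\|_\infty,
\end{aligned}
$$
$$e_5=E\Bigl\{|G|\min\bigl(1,\ |v(X')-v(X)|+\|m(X')-m(X)\|_1\bigr)\Bigr\}.$$
The terms $e_1,e_2$ take the place of the first term in (1.1), and $e_3,e_4$ that of the second. The new term $e_5$ measures the response of $v$ and $m$ to the perturbation.

### 2.1 The general bound

**Theorem 2.1.** *For every choice of $v$ and $m$,*
$$d(W)\le C(e_1+e_2+e_3+e_4+e_5).$$

The two extreme choices are already useful. The first follows the coupling exactly.

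**Corollary 2.2.** *With $\Theta=|T(X')-T(X)|+\int_0^1|H(X',s)-H(X,s)|\,ds$,*
$$d(W)\le C\bigl(E\rho(T(X)-1)+E\{|GD|(|D|\wedge1)\}+E|G\Theta|\bigr).$$

*Proof.* Take $v=T$ and $m(x,s)=H(x,s)I[s\le1]$. Then $e_1=0$, $e_3\le E\{|GD|(|D|\wedge 1)\}$ and $e_4\le E\{|GD|I[|D|>1]\}$. ∎

The first term is at most $\operatorname{Var}T(X)$, with no square root. It is also at most $E|T(X)-1|^{3/2}$, which is a third moment. At the other extreme, $v$ and $m$ do not depend on $x$, and $e_5$ vanishes.

**Corollary 2.3.** *For all $\alpha,\beta>0$,*
$$d(W)\le C\bigl(E|T(X)-1|+\alpha\beta^2+E\{|GD|\,I[|G|>\alpha\text{ or }|D|>\beta]\}\bigr).\tag{2.1}$$
*If $Y=E^X\{|GD|(1+|D|/\beta)^2\}$ is square integrable, then also*
$$d(W)\le C\bigl(E|T(X)-1|+\beta\,EY+\operatorname{Var}Y\bigr).\tag{2.2}$$

*Proof.* Take $v=1$. For (2.1), take $m(s)=\alpha(\beta-s)_+$. For (2.2), note that $H(X,s)\le Y(1+s/\beta)^{-2}$ and take $m(s)=2(1+s/\beta)^{-2}EY$. Then $e_3=2\beta EY$ and $e_4\le E(Y-2EY)_+\le \operatorname{Var}Y/(4EY)$, where $EY\ge E(GD)=1$. ∎

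With $X=W$, inequality (2.1) is the basic case of [CR, Theorem 2.5], up to the constant. The case with auxiliary variables is covered in Remark 5.3.

### 2.2 The new term is needed

**Proposition 2.4.** *Let $n$ be an integer and $1/n<\varepsilon\le1$. There is a Stein coupling $(W,W',G)$ with $\operatorname{Var}W=1$ and $GD=1$ such that $D=\varepsilon$ on $\{W=0\}$, $D=1/n$ elsewhere, and $P(W=0)\le\varepsilon$. If $\varepsilon$ is below an absolute constant, then $d_K(W)\ge\varepsilon/6$.*

*Proof.* For $k\ge0$ let $b_k=1/n$, except that $b_{n^2}=\varepsilon$. Put $x_0=-n$ and $x_{k+1}=x_k+b_k$, so that $x_{n^2}=0$. With $u_{-1}=0$, choose $u_k>0$ satisfying
$$u_{k-1}=(1+x_kb_k)u_k,\qquad k\ge0.$$
This is possible because $1+x_kb_k$ vanishes for $k=0$ and is positive afterwards. The $u_k$ decay faster than exponentially, and we normalise so that $\sum b_ku_k=1$.

Let $(W,W',G)=(x_k,x_{k+1},1/b_k)$ with probability $b_ku_k$. Then
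$$E\{Gf(W')-Gf(W)\}=\sum_k(u_{k-1}-u_k)f(x_k)=E\{Wf(W)\}.$$
Taking $f=I_{(0,\infty)}$ gives $u_{n^2}=EW_+$, so $P(W=0)=\varepsilon EW_+\le\varepsilon$. By (1.1), $d_W(W)\le E|GD^2|\le1/n+\varepsilon^2$. Hence $EW_+\to(2\pi)^{-1/2}$ as $\varepsilon\to0$. Finally, $d_K(W)\ge P(W=0)/2$. ∎

For $\varepsilon=n^{-1/2}$, the right side of (1.1) is $O(n^{-1})$, while $d_K(W)\ge n^{-1/2}/6$. So no bound on $d_K$ in terms of that right side alone can improve on its square root, and the last term of Corollary 2.2 cannot be dropped.

Here $W''=W$ is independent of $GD$. For $\varepsilon=n^{-3/4}$ we have $\|D\|_3^2\|G\|_3=O(n^{-1})$. Thus Corollaries 2.3 and 2.4 of [CR] also fail for $d_K$. Theorem 2.1, with $v=1$ and $m(s)=(1-ns)_+$, gives the correct order $\varepsilon$ in all these cases.

## 3. Couplings

The following constructions are taken from [CR, Section 3]. We record that they satisfy (1.4).

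**Construction 1.** *Let $(X,X')$ be exchangeable, and let $\phi$ be antisymmetric with $E^X\phi(X,X')=w(X)$. Take $G=-\phi(X,X')/2$.*

By exchangeability, $E\{GF(X')\}$ and $-E\{GF(X)\}$ both equal $\frac12E\{WF(X)\}$.

**Construction 2.** *Let $y\ge0$ and $\mu=Ey(X)>0$, and let $X'$ have the law of $X$ biased by $y$. Take $w=y-\mu$ and $G=\mu$.*

Here (1.4) restates the definition of biasing.

**Construction 3.** *Let $W=\sum_{i=1}^ng_i(X)$, and let $X^i$ be random elements with $E(g_i(X)\mid X^i)=0$. With $I$ uniform on $[n]$ and independent of everything else, take $X'=X^I$ and $G=-ng_I(X)$.*

In this case $E\{GF(X')\}=0$ and $E^XG=-W$. Moreover,
$$T(X)=\sum_ig_i(X)E^X\{W-w(X^i)\},\qquad H(X,s)=\sum_i|g_i(X)|\,E^X(|W-w(X^i)|-s)_+ .\tag{3.1}$$

## 4. Applications

### 4.1 Local dependence

Let $X_1,\dots,X_n$ be centred and square integrable, and let $W=\sum X_i$ have variance one. We assume the following.

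- **(A)** There are sets $A_i\subset[n]$, with $j\in A_i$ if and only if $i\in A_j$, such that $X_i$ is independent of $(X_k)_{k\notin A_i}$.
- **(B)** For each $j\in A_i$ there is $A_{ij}\supset A_i$ such that $(X_i,X_j)$ is independent of $(X_k)_{k\notin A_{ij}}$.

The symmetry in (A) is automatic for dependency graphs. In general it can be arranged by enlarging the neighbourhoods.

**Theorem 4.1.** *Under (A) and (B),*
$$d(W)\le C\Lambda,\qquad \Lambda=\sum_i\sum_{j\in A_i}E\Bigl\{|X_iX_j|\min\Bigl(1,\sum_{k\in A_{ij}}|X_k|\Bigr)\Bigr\}.$$

In particular, the first half of (1.2) alone bounds both distances.

*Proof.* For $x\in\mathbb R^n$ put
$$R_i=\sum_{j\in A_i}|x_j|,\qquad L(x)=\sum_i|x_i|R_i(R_i\wedge1).$$
Then $EL(X)\le\Lambda$. Let $x^B$ be $x$ with the coordinates in $B$ set to zero. We use Construction 3 with $w(x)=\sum x_i$, $g_i(x)=x_i$ and $X^i=X^{A_i}$.

*Choice of $v$ and $m$.* For $S\subset[n]$ and $s>0$ define
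$$\psi_\pm(x,S)=\sum_{i\in S}\sum_{j\in A_i\cap S}(x_ix_j)_\pm,\qquad \psi_s(x,S)=\sum_{i\in S}|x_i|\Bigl(\sum_{j\in A_i\cap S}|x_j|-s\Bigr)_+,$$
where $z_\pm=\max(\pm z,0)$. Let $\psi$ be any one of these functions. By the symmetry in (A), for $S'\subset S$,
$$0\le\psi(x,S)-\psi(x,S')\le2\sum_{k\in S\setminus S'}|x_k|\sum_{j\in A_k\cap S}|x_j|.\tag{4.1}$$

Call $S$ *light* for $x$ if $\sum_{j\in A_i\cap S}|x_j|\le1$ for every $i\in S$. Let $\psi^*(x)$ be the maximum of $\psi(x,S)$ over light sets. The set $\{i:R_i\le1\}$ is light, so (4.1) gives
$$0\le\psi(x,[n])-\psi^*(x)\le2L(x).\tag{4.2}$$

We have $\psi(x^B,S)=\psi(x,S\setminus B)$. It follows that $\psi^*(x^B)$ is the maximum of $\psi(x,S)$ over the sets that are light for $x$ and disjoint from $B$. Subsets of light sets are light. Applying (4.1) to a maximiser $S$ for $x$, with $S'=S\setminus B$, we get
$$0\le\psi^*(x)-\psi^*(x^B)\le2\sum_{k\in B}|x_k|(R_k\wedge1).\tag{4.3}$$
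Take $v=\psi_+^*-\psi_-^*$ and $m(x,s)=\psi_s^*(x)$.

*The terms $e_1,e_3,e_4,e_5$.* By (3.1), $T=\psi_+(\cdot,[n])-\psi_-(\cdot,[n])$ and $H(\cdot,s)\le\psi_s(\cdot,[n])$. So (4.2) gives $e_1,e_4\le2\Lambda$.

Next, $m(x,s)\le\sum_i|x_i|((R_i\wedge1)-s)_+$. Hence $e_3\le\Lambda/2$, and $m$ vanishes for $s\ge1$. By (4.3) and symmetry,
$$e_5\le4\sum_lE\Bigl\{|X_l|\sum_{k\in A_l}|X_k|(R_k\wedge1)\Bigr\}=4EL(X)\le4\Lambda .$$

*The term $e_2$.* We use monotonicity in one direction only, as in the proof of the inequality of Janson (1990). Fix a sign, and put
$$Y_{ij}=(X_iX_j)_\pm,\qquad U=\psi_\pm(X,[n]),\qquad u=EU,$$
$$U^*=\psi_\pm^*(X),\qquad U^*_{ij}=\psi^*_\pm(X^{A_{ij}}).$$
Let $\gamma(z)$ be $z-u$ clipped to $[-1,1]$. By (B), $U_{ij}^*$ is independent of $Y_{ij}$. By (4.3), $U^*_{ij}\le U^*$ and
$$\gamma(U^*)-\gamma(U^*_{ij})\le2\min\Bigl(1,\sum_{k\in A_{ij}}|X_k|\Bigr).$$
Therefore
$$E\{U\gamma(U^*)\}\le\sum_i\sum_{j\in A_i}EY_{ij}\,E\gamma(U^*_{ij})+2\Lambda\le u\,E\gamma(U^*)+2\Lambda .$$
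Together with (4.2), this gives
$$E\rho(U^*-u)=E\{(U^*-u)\gamma(U^*)\}\le4\Lambda.$$
The two values of $u$ differ by $ET(X)=1$, and $\rho(y-z)\le4\rho(y)+4\rho(z)$. Hence $e_2\le32\Lambda$, and Theorem 2.1 applies. ∎

**Corollary 4.2.** *If the $A_i$ are the closed neighbourhoods in a dependency graph and $R_i=\sum_{j\in A_i}|X_j|$, then*
$$d(W)\le C\sum_iE\{|X_i|R_i(R_i\wedge1)\}.\tag{4.4}$$
*If $|A_i|\le q$ for all $i$, the sum in (4.4) is at most four times (1.3).*

*Proof.* With $A_{ij}=A_i\cup A_j$ we have $\Lambda\le2EL(X)$, which gives (4.4).

The function $\phi(z)=z^3/(1+z)$ is convex on $[0,\infty)$, and $\phi(z)\le z^2(z\wedge1)\le2\phi(z)$. Thus
$$q|X_i|R_i(R_i\wedge1)\le2\phi(q|X_i|)+2\phi(R_i).$$
By Jensen's inequality, $\phi(R_i)\le q^{-1}\sum_{j\in A_i}\phi(q|X_j|)$. Now sum over $i$. ∎

**Example 4.3.** Count the triangles in the Erdős–Rényi graph with $n$ vertices and edge probability $p=n^{-1/2}$. The variance is $\sigma^2\asymp n^{3/2}$ and $q\asymp n$, so (1.3) is of order $n$.

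An edge of a given triangle lies in a $\mathrm{Bi}(n-3,p^2)$ number of further triangles. Hence $\sigma R_i$ has bounded second moment, whether or not we condition on triangle $i$ being present. So (4.4) is $O(n^3p^3\sigma^{-3})=O(n^{-3/4})$. This is the optimal order, known from the work of Röllin (2022) and Privault and Serafin (2020) on subgraph counts.

**Example 4.4.** In [CR, Section 3.2.2], the Wasserstein bound is given in the finer form
$$\sum_iE|X_iZ_i^2|+\sum_i\sum_{j\in A_i}\bigl(E|X_iX_jZ_{ij}|+|EX_iX_j|\,E|Z_{ij}|\bigr),\tag{4.5}$$
where $Z_i$ and $Z_{ij}$ are the sums over $A_i$ and $A_{ij}$. This form is false for $d_K$.

Let $X_1,\dots,X_n$ be independent and uniform on $\{\pm n^{-1/2}\}$, with sum $S$. Let $X_0=-S\,I[|S|\le n^{-1/3}]$, and use the star with centre $0$ as dependency graph. Then
$$P(W=0)\asymp n^{-1/3},\qquad E|X_0|=O(n^{-2/3}),\qquad EX_0^2=O(n^{-1}).$$
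Also $X_0W=0$ and $\sum_{j\ge1}|EX_0X_j|=EX_0^2$. So the terms of (4.5) with $i=0$ or $j=0$ total $O(n^{-1})$. The others total $O(n^{-1/2}+n^{1/2}EX_0^2+E|X_0|)=O(n^{-1/2})$. Standardising $W$ does not change these orders, while $d_K\ge P(W=0)/2$.

We have not decided whether (4.5) bounds $d_K$ once $|EX_iX_j|$ is replaced by $E|X_iX_j|$. Nor do we know whether Theorem 4.1 holds without symmetrising the neighbourhoods.

### 4.2 Functionals of independent random variables

Let $X=(X_1,\dots,X_n)$ have independent coordinates, and let $\tilde X$ be an independent copy. Let $X^i$ and $X^{ij}$ be $X$ with the indicated coordinates taken from $\tilde X$, so that $X^{ii}=X^i$. For $W=w(X)$ put
$$\Delta_iW=W-w(X^i),\qquad\Delta_{ij}W=W-w(X^i)-w(X^j)+w(X^{ij}).$$
Note that $\Delta_{ii}=\Delta_i$.

**Theorem 4.5.** *If $EW=0$, $\operatorname{Var}W=1$ and $E|W|^3<\infty$, then*
$$d(W)\le C\sum_j\Bigl(\sum_i\|\Delta_iW\|_3\,\|\Delta_{ij}W\|_3\Bigr)^{3/2}.$$

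For sums this is the Berry–Esseen theorem. In the bounds of Chatterjee (2008), Lachièze-Rey and Peccati (2017) and Shao and Zhang (2025), the main term is estimated through a variance, which takes fourth moments. The coupling below is a conditioned form of the interpolation coupling in [CR, Section 3.4].

*Proof.* Write $a_i=\|\Delta_iW\|_3$ and $c_j=\sum_ia_i\|\Delta_{ij}W\|_3$, so that $a_j^2\le c_j$. Use Construction 3 with the martingale differences
$$g_i(X)=E(W\mid X_1,\dots,X_i)-E(W\mid X_1,\dots,X_{i-1}).$$
Let $\hat X$ be a third independent copy, and let $\hat E$ denote expectation over it. Let $D_i(x)$ be $w(x)$ minus the value of $w$ after $x_i$ is replaced by $\hat X_i$. Then
$$\|D_i(X)\|_3=a_i,\qquad\|D_i(X)-D_i(X^j)\|_3=\|\Delta_{ij}W\|_3,$$
also when $i=j$.

The variable $g_i(X)$ is a conditional expectation of $D_i(X)$. The difference $g_i(X)-g_i(X^j)$ is zero for $j>i$, and is a conditional expectation of $D_i(X)-D_i(X^j)$ otherwise. So the norms of these two variables are at most $a_i$ and $\|\Delta_{ij}W\|_3$.

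By (3.1), both $|T(X)-T(X^j)|$ and $\sup_s|H(X,s)-H(X^j,s)|$ are at most
$$\Theta_j=\sum_i\hat E\bigl\{|g_i(X)-g_i(X^j)|\,|D_i(X)|+|g_i(X^j)|\,|D_i(X)-D_i(X^j)|\bigr\}.$$
Hölder's inequality gives $\|\Theta_j\|_{3/2}\le2c_j$. The last two terms in Corollary 2.2 are therefore at most $\sum a_j^3$ and $4\sum a_jc_j$, and both are $O(\sum c_j^{3/2})$.

The martingale differences of $T(X)$ are $E(T(X)-T(X^j)\mid X_1,\dots,X_j)$. For martingale differences $\eta_j$, von Bahr and Esseen (1965) show that $E|\sum\eta_j|^{3/2}\le2\sum E|\eta_j|^{3/2}$. Hence
$$E\rho(T(X)-1)\le E|T(X)-1|^{3/2}\le2\sum_j(2c_j)^{3/2}.\qquad∎$$

**Corollary 4.6.** *Let $(\xi_k)_{k\in\mathbb Z^r}$ be i.i.d., and let $Y_t=\phi((\xi_{t+k})_k)$ be centred with finite third moment. Let $\vartheta_k=\|\Delta_kY_0\|_3$ and $M=\sum_{k,l}\vartheta_k\wedge\vartheta_l$. For any finite $B\subset\mathbb Z^r$ with $\sigma^2=\operatorname{Var}\sum_{t\in B}Y_t>0$,*
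$$d\Bigl(\sigma^{-1}\sum_{t\in B}Y_t\Bigr)\le CM^3|B|/\sigma^3 .$$

*Proof.* We have $a_i\le M/\sigma$ and $\|\Delta_{ij}Y_t\|_3\le2(\vartheta_{i-t}\wedge\vartheta_{j-t})$. Thus $\sup c_j\le2M^2/\sigma^2$ and $\sum c_j\le2M^2|B|/\sigma^2$. Conditioning on finitely many $\xi_k$ does not increase the norms of the differences. Apply Theorem 4.5 to these conditional expectations, standardised, and pass to the $L^2$ limit. ∎

If $\vartheta_k=O(|k|^{-b})$ with $b>2r$, and $\sigma^2\asymp|B|$, this is the rate $|B|^{-1/2}$ in every dimension. For causal sequences with $r=1$ the rate is due to Jirak (2016, 2023), whose second paper needs less decay.

## 5. Proofs of main results

### 5.1 Preliminaries

We may assume that $\|m(x)\|_1>0$ for all $x$, by adding $\eta I[s\le1]$ to $m$ and letting $\eta\to0$ at the end.

Let $\bar v$ be $v$ clipped to $[\frac12,2]$, and put $V=\bar v(X)$. Both $|v-\bar v|$ and $(\bar v-1)^2$ are at most $\rho(v-1)$. Since $ET(X)=1$, we get
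$$|EV-1|\le E|T(X)-V|\le e_1+e_2,\qquad E(V-1)^2\le e_2.\tag{5.1}$$

Let $h$ be a half-line indicator or a 1-Lipschitz function, and put $N_h(v)=Eh(\sqrt vZ)$. Differentiating the normal density shows that $|N_h'|,|N_h''|\le C$ on $[\frac12,2]$. By Taylor's theorem and (5.1),
$$|EN_h(V)-Eh(Z)|\le C(e_1+e_2).\tag{5.2}$$

Now let $(f_x)_{x\in\mathcal X}$ be a measurable family of functions with Lipschitz derivatives. Suppose that $\|f_x\|_\infty,\|f_x'\|_\infty\le C$ and
$$\|f_x-f_y\|_\infty\le C\bigl(|\bar v(x)-\bar v(y)|+\|m(x)-m(y)\|_1\bigr).$$
Apply (1.4) to $F(x)=f_x(w(x))$. Replacing $f_{X'}(W')$ by $f_X(W')$ costs at most $Ce_5$. Next,
$$G\{f_X(W')-f_X(W)\}=GDf_X'(W)+R,\qquad R=G\int_0^D(D-u)f_X''(W+u)\,du .$$
Conditioning $GD$ on $X$ and using (5.1), we obtain
$$\bigl|E\{Vf_X'(W)-Wf_X(W)+R\}\bigr|\le C(e_1+e_2+e_5).\tag{5.3}$$

### 5.2 Bound on the Wasserstein distance

Let $h$ be 1-Lipschitz and $v\in[\frac12,2]$. The bounded solution of
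$$vf'(z)-zf(z)=h(z)-N_h(v)\tag{5.4}$$
is
$$f_v(z)=-\int_0^1Eh'\bigl(sz+\sqrt{v(1-s^2)}\,Z\bigr)\,ds.$$
The functions $f_v,f_v',f_v''$ are bounded by $C$. These are the classical facts for $v=1$, rescaled; see Nourdin and Peccati (2012, Section 3.5) and [CR, Section 6.2].

The $L^1$ distance between the densities of $N(0,cv)$ and $N(0,cv^*)$ is at most $C|v-v^*|$, for every $c>0$. Hence $\|f_v-f_{v^*}\|_\infty\le C|v-v^*|$, and (5.3) applies to the family $f_{\bar v(x)}$.

Since $|D|(|D|\wedge1)\le2\int_0^1(|D|-s)_+\,ds$, we have
$$E|R|\le CE\{|GD|(|D|\wedge1)\}\le C(e_3+e_4).$$
Now (5.2)–(5.4) give the bound on $d_W(W)$.

### 5.3 Bound on the Kolmogorov distance

Fix $a\in\mathbb R$. Let $h=I_{(-\infty,a]}$, and let $f_v$ again be the bounded solution of (5.4). The next lemma is essentially classical. Janisch (2026) also treats $f''$ as a finite measure and smooths the solution itself.

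**Lemma 5.1.** *For $v\in[\frac12,2]$ we have $|f_v|\le1$ and $|f_v'|\le2$. There are probability measures $\lambda_v\ge\frac12\delta_a$ such that $|f_v''|\le4\lambda_v$ as measures, and*
$$\|f_v-f_{v^*}\|_\infty+d_K(\lambda_v,\lambda_{v^*})\le C|v-v^*|.$$

*Proof.* For $v=1$ and any $a$, it is known that $0<f\le\sqrt{2\pi}/4$, that $|f'|\le1$, and that $zf(z)$ is increasing (Chen, Goldstein and Shao, 2011, Lemma 2.3). By Mills' ratio, the limits of $zf(z)$ at $\mp\infty$ are $\Phi(a)-1$ and $\Phi(a)$.

Rescaling gives the first two bounds. It also shows that $K_v(z)=zf_v(z)+1-N_h(v)$ is the distribution function of a probability measure $\mu_v$. By (5.4), $vf_v''=\mu_v-\delta_a$. Put $\lambda_v=(\mu_v+\delta_a)/2$.

For $z\ge0$,
$$f_v(z)=\int_z^\infty v^{-1}e^{-(y^2-z^2)/(2v)}\bigl(N_h(v)-h(y)\bigr)\,dy .$$
The $v$-derivative of the integrand is at most $Ce^{-(y^2-z^2)/8}$ in modulus. Therefore $|\partial_vf_v(z)|\le C/(1+|z|)$. For $z\le0$ the same follows from the corresponding integral over $(-\infty,z)$. So $f_v$ and $K_v$ are Lipschitz in $v$, uniformly in $z$. ∎

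The main step is to construct a test function that absorbs its own Taylor remainder.

**Lemma 5.2.** *For each $v\in[\frac12,2]$ and each $m\ge0$ on $(0,\infty)$ with $0<\|m\|_1<\infty$, there is a function $f=f_{v,m}$ with Lipschitz derivative and the following properties.*

*(i) $\|f\|_\infty+\|f'\|_\infty+\|f''\|_1\le C$.*

*(ii) For every $z\in\mathbb R$,*
$$vf'(z)-zf(z)-\int_{\mathbb R}|f''(z+u)|\,m(|u|)\,du\ \ge\ h(z)-N_h(v)-C\|m\|_1 .$$

*(iii) $\|f_{v,m}-f_{v^*,m^*}\|_\infty\le C(|v-v^*|+\|m-m^*\|_1)$.*

*Proof.* Put $\varepsilon=24\|m\|_1$ and define the probability densities
$$\ell(u)=\frac{e^{-|u|/\varepsilon}}{2\varepsilon},\qquad p(u)=\frac{m(|u|)}{2\|m\|_1},\qquad q=\sum_{k\ge0}2^{-k-1}\,p^{*k}*\lambda_v*\ell .$$
Then $q$ solves the renewal equation $q=\frac12\lambda_v*\ell+\frac12p*q$. It is also a mixture of translates of $\ell$. Hence
$$\lambda_v*\ell\le2q,\qquad p*q\le2q,\qquad q\le\frac1{2\varepsilon},\qquad|q'|\le\frac q\varepsilon\ \text{ a.e.}\tag{5.5}$$
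Let $Q$ be the distribution function of $q$, and let $\theta$ be that of the density $(1-|z|)_+$. Define
$$g=f_v*\ell+16\varepsilon(Q-\theta),\qquad f=(1-\varepsilon)_+\,g .$$

*Proof of (i) and (ii).* If $\varepsilon\ge1$, then $f=0$ and both claims are trivial. Let $\varepsilon<1$. By Lemma 5.1 and (5.5), $|g|\le17$, $|g'|\le26$ and
$$|g''|\le24q+16\varepsilon I_{[-1,1]} .$$
This proves (i). It also gives
$$\int|g''(z+u)|\,m(|u|)\,du\le2\varepsilon\,(p*q)(z)+\tfrac43\varepsilon^2\le4\varepsilon q(z)+2\varepsilon.\tag{5.6}$$

Convolve (5.4) with $\ell$. Since $|f_v|\le1$ and $\int|u|\ell(u)\,du=\varepsilon$, moving the factor $z$ outside the convolution costs at most $\varepsilon$. Moreover, since $\delta_a\le2\lambda_v$,
$$(h*\ell)(z)\ge h(z)-\varepsilon\ell(z-a)\ge h(z)-4\varepsilon q(z).$$
Therefore
$$v(f_v*\ell)'(z)-z(f_v*\ell)(z)\ge h(z)-N_h(v)-4\varepsilon q(z)-\varepsilon.\tag{5.7}$$

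The quantity $-z(Q(z)-\theta(z))$ is non-negative for $|z|\ge1$, and at least $-1$ otherwise. Also $v\ge\frac12$ and $v\theta'\le2$. Therefore
$$16\varepsilon\bigl\{v(Q-\theta)'(z)-z(Q-\theta)(z)\bigr\}\ge8\varepsilon q(z)-48\varepsilon.\tag{5.8}$$

Add (5.7) and (5.8), and subtract (5.6). The terms in $q$ cancel, which proves (ii) for $g$ with error $51\varepsilon$. As $|h-N_h(v)|\le1$, multiplying by $1-\varepsilon$ adds at most $\varepsilon$ to the error.

*Proof of (iii).* Stars denote the objects built from $(v^*,m^*)$. Put $\kappa=|v-v^*|+\|m-m^*\|_1$. By symmetry, assume $\varepsilon\le\varepsilon^*$, and note that $\varepsilon^*-\varepsilon\le24\kappa$.

If $\varepsilon\ge1$, both functions vanish. If $\varepsilon<1\le\varepsilon^*$, then $\|f-f^*\|_\infty\le17(1-\varepsilon)\le C\kappa$. So let $\varepsilon^*<1$. It suffices to bound $g-g^*$.

The densities $\ell$ and $\ell^*$ are those of $\varepsilon\zeta$ and $\varepsilon^*\zeta$ for one random variable $\zeta$ with $E|\zeta|=1$. So Lemma 5.1 gives
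$$\|f_v*\ell-f_{v^*}*\ell^*\|_\infty\le C|v-v^*|+2(\varepsilon^*-\varepsilon)\le C\kappa .$$
Since $\ell^*\ge(\varepsilon/\varepsilon^*)\ell$, we have $\|\ell-\ell^*\|_1\le2(1-\varepsilon/\varepsilon^*)\le48\kappa/\varepsilon^*$. Also $\|p-p^*\|_1\le2\|m-m^*\|_1/\|m^*\|_1\le48\kappa/\varepsilon^*$.

The Kolmogorov distance is subadditive under convolution, and $\sum_k k2^{-k-1}=1$. Hence
$$\|Q-Q^*\|_\infty\le d_K(\lambda_v,\lambda_{v^*})+\|\ell-\ell^*\|_1+\|p-p^*\|_1\le C\kappa/\varepsilon^* .$$
Consequently,
$$\|\varepsilon(Q-\theta)-\varepsilon^*(Q^*-\theta)\|_\infty\le(\varepsilon^*-\varepsilon)+\varepsilon\|Q-Q^*\|_\infty\le C\kappa,$$
which proves (iii). ∎

*Proof of Theorem 2.1.* It remains to bound $d_K(W)$. Take $f_x=f_{\bar v(x),m(x)}$ from Lemma 5.2. By (i) and (iii), this family is measurable and (5.3) applies. By Fubini's theorem and (i),
$$E^X|R|\le\int|f_X''(W+u)|\,H(X,|u|)\,du\le\int|f_X''(W+u)|\,m(X,|u|)\,du+C\|(H(X)-m(X))_+\|_\infty .$$
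Evaluate (ii) at $z=W$ and take expectations. This gives
$$P(W\le a)-EN_h(V)\le E\{Vf_X'(W)-Wf_X(W)+R\}+C(e_3+e_4).$$
By (5.2) and (5.3),
$$P(W\le a)-\Phi(a)\le C(e_1+\dots+e_5).$$
Finally, $(X,X',-G)$ is a Stein coupling for $-w$ with the same $T$, $H$ and error terms. Applying the last inequality to it at the point $-a$ gives the same bound for $\Phi(a)-P(W<a)$. ∎

**Remark 5.3.** Lemma 5.2 also recovers the full Theorem 2.5 of [CR], up to the constant and without its factors $E|W|$. In the notation of that theorem, take $v=1$ and
$$m(s)=\alpha(\beta-s)_++(\alpha\tilde\beta+\gamma)I[s\le\beta'].$$
Then $f$ is not random. The decomposition in the proof of [CR, Lemma 6.1] bounds $E\{f'(W)-Wf(W)\}$ by $C(r_0+r_1+r_2+r_3)$ plus the expectations of two remainders. Restricted to their truncation events, the moduli of these remainders sum to at most $\int|f''(W+u)|m(|u|)\,du$, which (ii) absorbs. Off those events they contribute at most $C(r_6+r_6')$.

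## References

von Bahr, B. and Esseen, C.-G. (1965). Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. *Ann. Math. Statist.* 36.

Barbour, A. D., Karoński, M. and Ruciński, A. (1989). A central limit theorem for decomposable random variables with applications to random graphs. *J. Combin. Theory Ser. B* 47.

Cai, Z.-J., Shao, Q.-M. and Zhang, Z.-S. (2026). Refined Berry–Esseen bounds under local dependence. arXiv:2602.02217.

Chatterjee, S. (2008). A new method of normal approximation. *Ann. Probab.* 36.

Chatterjee, S. (2009). Fluctuations of eigenvalues and second order Poincaré inequalities. *Probab. Theory Related Fields* 143.

Chen, L. H. Y., Goldstein, L. and Röllin, A. (2020). Stein's method via induction. arXiv:1903.09319.

Chen, L. H. Y., Goldstein, L. and Shao, Q.-M. (2011). *Normal Approximation by Stein's Method.* Springer.

[CR] Chen, L. H. Y. and Röllin, A. (2010). Stein couplings for normal approximation. arXiv:1003.6039.

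Chen, L. H. Y., Röllin, A. and Xia, A. (2021). Palm theory, random measures and Stein couplings. arXiv:2004.05026.

Chen, L. H. Y. and Shao, Q.-M. (2004). Normal approximation under local dependence. *Ann. Probab.* 32.

Chen, L. H. Y. and Shao, Q.-M. (2007). Normal approximation for nonlinear statistics using a concentration inequality approach. *Bernoulli* 13.

Eichelsbacher, P. and Rednoß, B. (2023). Kolmogorov bounds for decomposable random variables and subgraph counting by the Stein–Tikhomirov method. *Bernoulli* 29.

Fang, X. and Röllin, A. (2015). Rates of convergence for multivariate normal approximation with applications to dense graphs and doubly indexed permutation statistics. *Bernoulli* 21.

Janisch, M. (2026). A truncated-moment Berry–Esseen bound for dependency graphs. arXiv:2611.36519.

Janisch, M. and Lehéricy, T. (2024). Berry–Esseen-type estimates for random variables with a sparse dependency graph. arXiv:2212.02590.

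Janson, S. (1990). Poisson approximation for large deviations. *Random Structures Algorithms* 1.

Jirak, M. (2016). Berry–Esseen theorems under weak dependence. arXiv:1606.01617.

Jirak, M. (2023). A Berry–Esseen bound with (almost) sharp dependence conditions. arXiv:2008.07332.

Lachièze-Rey, R. and Peccati, G. (2017). New Berry–Esseen bounds for functionals of binomial point processes. *Ann. Appl. Probab.* 27.

Nourdin, I. and Peccati, G. (2012). *Normal Approximations with Malliavin Calculus.* Cambridge University Press.

Privault, N. and Serafin, G. (2020). Normal approximation for sums of weighted $U$-statistics: application to Kolmogorov bounds in random subgraph counting. *Bernoulli* 26.

Raič, M. (2003). Normal approximation by Stein's method. *Proceedings of the Seventh Young Statisticians Meeting.*

Röllin, A. (2022). Kolmogorov bounds for the normal approximation of the number of triangles in the Erdős–Rényi random graph. *Probab. Engrg. Inform. Sci.* 36.

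Shao, Q.-M. and Zhang, Z.-S. (2019). Berry–Esseen bounds of normal and nonnormal approximation for unbounded exchangeable pairs. *Ann. Probab.* 47.

Shao, Q.-M. and Zhang, Z.-S. (2025). Berry–Esseen bounds for functionals of independent random variables. *Stochastic Process. Appl.* 183.

Stein, C. (1972). A bound for the error in the normal approximation to the distribution of a sum of dependent random variables. *Proc. Sixth Berkeley Symp. Math. Statist. Probab.* 2.
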